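\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Per}{\operatorname{Per}}

\title{Periodic groups and projective planes of Lenz--Barlotti class I.6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the existence problem for projective planes of Lenz--Barlotti class I.6, which so far has been solved for finite planes. We solve it for all planes whose homologies generate a periodic group. We show:
\begin{theorem*}
Let $U$ be a nontrivial full homology group of a plane of class I.6.
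\begin{enumerate}
\item The group generated by the homologies of the plane is not periodic.
\item Either $U$ is an infinite elementary abelian $3$-group, or $U$ is perfect and not periodic. In both cases every periodic subgroup of $U$ is abelian.
\end{enumerate}
\end{theorem*}
We also show that a special Moufang set with abelian root groups of characteristic other than $2$ and with periodic Hua group is the projective line over a locally finite field. The existence problem without a periodicity assumption remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the fifties Lenz \cite{lenz} and Barlotti \cite{barlotti} classified projective planes by their central collineations. A plane is \emph{$(x,m)$-transitive} if the collineations with centre $x$ and axis $m$ act transitively on the points of $k\setminus(\{x\}\cup m)$, for every line $k\neq m$ through $x$. The class of a plane is the shape of the set of pairs $(x,m)$ for which this holds. This paper is about the following class.

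\begin{defin}\label{class}
A projective plane is of \emph{class I.6} if there are a line $\ell$, a point $O\in\ell$ and a bijection $\theta$ from $X=\ell\setminus\{O\}$ onto the set of lines through $O$ other than $\ell$, such that the plane is $(x,m)$-transitive exactly when $x\in X$ and $m=\theta(x)$.
\end{defin}

The basic problem of the classification is to decide which classes contain a plane. Class I.6 was investigated by Spencer \cite{spencer}, J\'onsson \cite{jonsson}, L\"uneburg \cite{luneburg} and Yaqub \cite{yaqub}, and this work showed that it contains no finite plane. An account is given in \cite[\S 3.1, \S 4.3]{dembowski}. As far as we know, it is the one class for which it is undecided whether it contains any plane at all.

The homologies of such a plane act doubly transitively on $X$, a fact which is the basis of the work on the finite case. In modern terms they form a Moufang set \cite{tits}, and this Moufang set turns out to be special. Two conjectures dominate the theory of special Moufang sets: that their root groups are abelian (see \cite{dst}), and that those with abelian root groups come from Jordan division algebras (see \cite{dw}, \cite{ds}, \cite{gr}). We assume neither of them.

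Our main result extends the finite non-existence theorem to periodic groups, with no assumption of local finiteness or bounded exponent.

\medskip
\noindent\textbf{Theorem \ref{main}.}
\textit{Let $G$ be the group generated by the $(x,\theta(x))$-homologies of a plane of class I.6, and let $U$ be the group of these homologies for one $x\in X$.
\begin{enumerate}
\item The stabilizer in $G$ of two points of $X$ contains an element that has infinite order on $X$. In particular, $G$ is not periodic.
\item Either $U$ is an infinite elementary abelian $3$-group, or $U$ is perfect and not periodic. In both cases every periodic subgroup of $U$ is abelian.
\end{enumerate}}
\medskip

The proof has two parts. First, a homology of finite order produces an involution to which Baer's argument \cite{baer} applies, and this forces periodic groups of homologies to be abelian. Second, a sharply transitive set of perspectivities excludes abelian homology groups of every characteristic other than $3$. To handle characteristic $3$ we prove the following case of the second conjecture. Gr\"uninger \cite{gr} proved that conjecture in finite dimension, under hypotheses that include an infinite centroid. Our result needs neither assumption.

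\medskip
\noindent\textbf{Theorem \ref{jordan}.}
\textit{A special Moufang set with abelian root groups of characteristic other than $2$ and with periodic Hua group is the projective line over an algebraic extension of a finite field.}
\medskip

We do not decide whether class I.6 is empty. The two alternatives in Theorem \ref{main}.(2) are what is left of the problem.

Section 2 collects background on Moufang sets. Section 3 attaches a special Moufang set and a sharply transitive set to the plane. Section 4 treats abelian root groups. Section 5 treats homologies of finite order and proves the main theorem.

\section{Preliminaries}

We recall what we need about Moufang sets. More details can be found in \cite{dw} and \cite{ds}.

\subsection{Basic notions}
Groups act on the right, and $g^h=h^{-1}gh$.

Let $G$ be a group acting on a set $X$ with $|X|\geq 3$. Assume that $G$ is generated by subgroups $U_x$ for $x\in X$, that $U_x$ fixes $x$ and acts regularly on $X\setminus\{x\}$, and that $U_x^g=U_{xg}$ for all $g\in G$. The induced permutation groups form a \emph{Moufang set}, whose \emph{root groups} are the $U_x$. We do not assume that $G$ acts faithfully. An equality between group elements is meant in $G$, unless we say that it holds \emph{on $X$}.

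\begin{nota}\label{nota}
Fix distinct points $0,\infty\in X$. Let $U=X\setminus\{\infty\}$ and $U^\#=U\setminus\{0\}$.
\begin{itemize}
\item For $a\neq\infty$, $\alpha_a$ is the element of $U_\infty$ with $0\alpha_a=a$, and $x+a=x\alpha_a$. Then $(U,+)\cong U_\infty$ is a group, not necessarily abelian.
\item For $a\neq 0$, $\gamma_a$ is the element of $U_0$ with $\infty\gamma_a=a$, and $x\circ a=x\gamma_a$. Then $(X\setminus\{0\},\circ)\cong U_0$ is a group with identity $\infty$.
\item A \emph{switch} is an element of $G$ that interchanges $0$ and $\infty$.
\item For $a\in U^\#$, $\mu_a=\gamma_{-a}\alpha_a\gamma_a^{-1}$.
\item The \emph{Hua group} $H$ is the group induced on $X$ by the stabilizer of $0$ and $\infty$.
\end{itemize}
\end{nota}

By regularity, $\mu_a$ is the only switch in $U_0\alpha_aU_0$, and $\mu_{-a}=\mu_a^{-1}$. If $n$ is a switch, then $\alpha_a^n=\gamma_{an}$ and $\gamma_a^n=\alpha_{an}$. So $n$ is an isomorphism from each of the laws $+$ and $\circ$ to the other. Likewise $H$ acts faithfully on $U$ by automorphisms.

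\subsection{Special Moufang sets}

\begin{defin}
The Moufang set is \emph{special} if $(-a)n=-(an)$ for every switch $n$ and every $a\in U^\#$. Equivalently, $\gamma_{-a}=\gamma_a^{-1}$ for every $a\in U^\#$.
\end{defin}

The next identities are known \cite{ds}. We include the proof because we need some of them in $G$, and not only on $X$.

\begin{lemma}\label{ident}
Assume that the Moufang set is special. Let $a,b\in U^\#$ with $a+b\neq0$.
\begin{enumerate}
\item $a\mu_a=-a$ and $\mu_a=\gamma_{-a}\alpha_a\gamma_{-a}=\alpha_a\gamma_{-a}\alpha_a$.
\item $a\circ b=(a+b)\mu_b^{-1}+b=a+(a+b)\mu_a$.
\item $a\mu_{a+b}=-b-a+a\mu_b-b$ and $a\mu_{b+a}^{-1}=-b+a\mu_b^{-1}-a-b$.
\item $\mu_{a\circ b}=\mu_b\mu_{a+b}^{-1}\mu_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first expression for $\mu_a$ is the definition, and it gives $a\mu_a=\infty\gamma_{-a}=-a$. Conjugating it by $\mu_a$ gives the second.

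(2) By (1), $\gamma_b=\alpha_b\mu_b^{-1}\alpha_b$, which is the first formula. Applying the first formula to $a\circ b=-((-b)\circ(-a))$ gives the second.

(3) By (2), $(a+b)\circ(-b)$ equals both $a\mu_b-b$ and $a+b+a\mu_{a+b}$. This is the first formula. For the second, replace $a,b$ by $-a,-b$ and take negatives.

(4) Let $c=a+b$ and $d=a\circ b$. Since $\alpha_c=\gamma_c\mu_c\gamma_c$, we have
\[\alpha_d\mu_d^{-1}\alpha_d=\gamma_a\gamma_b=\alpha_a\mu_a^{-1}\alpha_c\mu_b^{-1}\alpha_b\in U_\infty\,\mu_a^{-1}\mu_c\mu_b^{-1}\,U_\infty .\]
By regularity a double coset of $U_\infty$ contains at most one switch. Hence $\mu_d^{-1}=\mu_a^{-1}\mu_c\mu_b^{-1}$.
\end{proof}

\begin{fact}\label{facts}
Assume that the Moufang set is special, and let $a,b\in U^\#$.
\begin{enumerate}
\item \cite[4.6]{ds} The order of $a$ is prime or infinite. If $n\geq1$ and $na\neq0$, then there is a unique element $a/n$ with $n(a/n)=a$. Moreover, $(na)\mu_b=(a\mu_b)/n$ and $(a/n)\mu_b=n(a\mu_b)$.
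\item \cite[4.6, 5.1]{ds} If $U$ is abelian, then it is a vector space over a prime field $F$, and $\mu_b^2=1$ on $X$. For all $s\in F^\times$,
\begin{equation}\label{scalar}
(sa)\mu_b=s^{-1}(a\mu_b)\qquad\text{and}\qquad a\mu_{sb}=s^2(a\mu_b).
\end{equation}
\item \cite{dst} If $U$ contains an involution, then $U$ has exponent $2$.
\item \cite{sw} If $U$ does not have exponent $2$, then $0$ and $U$ are the only $H$-invariant subgroups of $U$.
\end{enumerate}
\end{fact}

In case (2), the \emph{characteristic} of $U$ is that of $F$. We record two consequences.

\begin{lemma}\label{easy}
Assume that the Moufang set is special.
\begin{enumerate}
\item If $H$ is periodic, then $U$ is periodic.
\item If $U$ is abelian, $b,c\in U^\#$ and $b\mu_c=-b$, then $c=\pm b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $a$ has infinite order, then the automorphism $\mu_a^{-1}\mu_{2a}$ of $U$ maps $a$ to $4a$ by Fact \ref{facts}.(1). So it has infinite order.

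(2) Suppose that $b+c\neq0$. By Lemma \ref{ident}.(3), $b\mu_{b+c}=-2(b+c)$. In particular the characteristic is not $2$. Applying the involution $\mu_{b+c}$ gives $b=(b+c)/2$, so $c=b$.
\end{proof}

\section{Planes of class I.6}

In this section, and whenever a plane is mentioned later, we fix a plane of class I.6 with $O,\ell,X,\theta$ as in Definition \ref{class}. Let $U_x$ be the group of homologies with centre $x$ and axis $\theta(x)$, and let $G=\langle U_x:x\in X\rangle$.

The group $G$ fixes $O$ and $\ell$, and it preserves the set of pairs $(x,\theta(x))$. Hence $\theta(xg)=\theta(x)g$ and $U_x^g=U_{xg}$. Moreover, $U_x$ acts regularly on $X\setminus\{x\}$. So we are in the setting of Section 2, and we use Notation \ref{nota}. Planes of order at most $4$ are desarguesian, so $|U|\geq4$.

\subsection{Basic properties}
Let $P_x=\theta(x)\setminus\{O\}$, and observe that $U_x$ fixes $P_x$ pointwise. For $s\in X$, let $\rho_s:P_\infty\to P_0$ be the perspectivity with centre $s$.

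\begin{lemma}\label{persp}\
\begin{enumerate}
\item For $\omega\in P_\infty$ and $\omega'\in P_0$, there is exactly one $s\in X$ with $\omega\rho_s=\omega'$.
\item For $a\in U^\#$, the restriction of $\mu_a$ to $P_\infty$ is $\rho_a$. In particular, the map $a\mapsto\mu_a$ is injective.
\item If $n$ is a switch and $a\in U^\#$, then $\mu_a^n=\mu_{-(an)}$.
\item The Moufang set is special.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The line $\omega\omega'$ does not contain $O$, so it meets $\ell$ in exactly one point of $X$.

(2) Write $\mu_a=\alpha_a\cdot\gamma_{-a}^{\alpha_a}\cdot\gamma_a^{-1}$. The first factor is trivial on $P_\infty$ and the last is trivial on $P_0$. The middle factor is a homology with centre $a$ that maps $\infty$ to $0$. So it maps $P_\infty$ onto $P_0$, and it does so by $\rho_a$.

(3) We have $\mu_a=\alpha_a\gamma_a^{-1}\gamma_{-a}^{\mu_a}\in U_\infty\gamma_a^{-1}U_\infty$. Hence $\mu_a^n$ is a switch in $U_0\alpha_cU_0$ for some $c\in U^\#$, that is, $\mu_a^n=\mu_c$. By (2), $\mu_{-c}=n^{-1}\mu_a^{-1}n$ acts on $P_\infty$ as the perspectivity with centre $an$. Therefore $-c=an$.

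(4) By (3), $\mu_{-((-a)n)}=\mu_{-a}^n=(\mu_a^n)^{-1}=\mu_{an}$. Now use (2).
\end{proof}

\subsection{A sharply transitive set}
Let $P=P_\infty$. Define permutations of $P$ by
\[\kappa=\rho_0\rho_\infty^{-1},\qquad \lambda_a=\rho_a\rho_\infty^{-1}\quad(a\in U^\#).\]

\begin{lemma}\label{loop}
Let $a,b\in U^\#$.
\begin{enumerate}
\item For every $\omega\in P$, the points $\omega$, $\omega\kappa$ and $\omega\lambda_c$ for $c\in U^\#$ list $P$ without repetition.
\item $\kappa$ commutes with $\lambda_a$, and $\lambda_a\lambda_{-a}=\kappa$.
\item $\lambda_b^{-1}\lambda_a\lambda_b=\lambda_{-a\mu_b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) restates Lemma \ref{persp}.(1). Let $\tau$ be the permutation of $P_\infty\cup P_0$ that projects $P_\infty$ to $P_0$ from the point $\infty$, and projects $P_0$ to $P_\infty$ from the point $0$. It commutes with every switch. On $P$ we have $\lambda_a=\mu_a\tau^{-1}$ and $\kappa=\tau^{-2}$. So (2) follows from $\mu_{-a}=\mu_a^{-1}$, and (3) follows from Lemma \ref{persp}.(3).
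\end{proof}

Let $\Gamma$ be the group generated by the $\lambda_a$. It is transitive on $P$, and it acts on $U^\#$ by the rule $\lambda_{a^g}=g^{-1}\lambda_ag$. Thus $a^{\lambda_b}=-a\mu_b$. The kernel of this action is the centre $Z$ of $\Gamma$. The group $Z$ contains $\kappa\neq1$, and it is semiregular on $P$ because it centralizes a transitive group.

\begin{lemma}\label{stab}
Let $\omega\in P$ and $g\in\Gamma_\omega$.
\begin{enumerate}
\item $\omega\lambda_ag=\omega\lambda_{a^g}$ for all $a\in U^\#$.
\item If $\omega\lambda_b\in\omega Z$, then $b^g=b$.
\item If $\omega\lambda_b\in\omega Z$ and $\omega\lambda_aZ=\omega\lambda_{a'}Z$, then $b\mu_a=b\mu_{a'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. Part (2) follows from (1), since $g$ fixes $\omega Z$ pointwise. For (3), choose $\varepsilon\in Z$ with $\lambda_a\varepsilon\lambda_{a'}^{-1}\in\Gamma_\omega$ and apply (2).
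\end{proof}

\section{Abelian root groups}

We first prove a theorem about abstract Moufang sets, and then return to the plane.

\subsection{Periodic Hua groups}
In this subsection the Moufang set is any special Moufang set with $U$ abelian, and all equalities hold on $X$. Thus every $\mu_a$ is an involution and $\circ$ is commutative.

For $e\in U^\#$, define $q_e:U\to U$ by $q_e(0)=0$ and $q_e(x)=-e\mu_x$ for $x\neq0$. In the projective line over a field this is $x^2/e$. Lemma \ref{ident}.(3) and the fact that $\mu_x$ turns $\circ$ into $+$ give
\begin{equation}\label{q}
q_e(x+e)=q_e(x)+2x+e,\qquad q_{e\circ a}=q_e+q_a
\end{equation}
for all $x\in U$ and all $a\in U^\#\setminus\{-e\}$. The cases $x=0$ and $x=-e$ of the first identity are checked directly.

Let $D_{a,e}(x)=q_e(x+a)-q_e(x)$. For a function $f:U\to U$, let $\Per(f)$ be the subgroup of those $\delta\in U$ for which $x\mapsto f(x+\delta)-f(x)$ is constant. By \eqref{q}, $e\in\Per(D_{a,e})$. Our goal is to show that also $a\in\Per(D_{a,e})$.

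We will iterate the following step. A closely related identity is \cite[3.8]{gr}.

\begin{lemma}\label{move}
Let $a,e\in U^\#$ with $a+e\neq0$. Put $e'=e\circ a$ and $a'=a-e'$. Then $\Per(D_{a',e'})=\Per(D_{a,e})$.
\end{lemma}
\begin{proof}
By \eqref{q}, $D_{a,e'}(x)$ equals both $D_{a,e}(x)+2x+a$ and $D_{a',e'}(x)+2(x+a')+e'$. So $D_{a',e'}-D_{a,e}$ is constant.
\end{proof}

The next lemma lets us compute the iterates with rational functions.

\begin{lemma}\label{phi}
Let $a,e\in U^\#$ with $a+e\neq0$. Let $F$ be the prime field of $U$, let $R=F[T,T^{-1},(1+T)^{-1}]$, and let $M\leq R^\times$ be the group generated by $T$ and $1+T$. There is an $F$-linear map $\Phi:R\to U$ with $\Phi(1)=e$ and $\Phi(T)=a$, such that for all $m\in M$:
\begin{enumerate}
\item $\Phi(m)\neq0$ and $\Phi(T^2m)=\Phi(m)\mu_e\mu_a$.
\item $\Phi(m)\circ\Phi(Tm)=\Phi\big(Tm/(1+T)\big)$.
\end{enumerate}
\end{lemma}
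\begin{proof}
Let $c=a+e$, $d=a\circ e$, $g=\mu_e\mu_a$ and $h=\mu_e\mu_c$. By Lemma \ref{ident}.(4), $\mu_d=\mu_e\mu_c\mu_a$. This is an involution, so its conjugate $\mu_c\mu_a\mu_e$ and hence also $\mu_a\mu_e\mu_c$ are involutions. It follows that $g$ and $h$ commute.

The group $M$ is free abelian on $T$ and $1+T$. So we can define $\Phi:M\to U^\#$ by
\[\Phi(1)=e,\qquad\Phi(T)=a,\qquad\Phi(1+T)=c,\qquad\Phi\big(T/(1+T)\big)=d,\]
together with the rules $\Phi(T^2m)=\Phi(m)g$ and $\Phi((1+T)^2m)=\Phi(m)h$. Then (1) holds.

\underline{Claim 1}: $\Phi(m)\mu_e=-\Phi(1/m)$ for all $m\in M$.

\underline{Proof of Claim 1}: Since $\mu_e$ inverts $g$ and $h$, it suffices to check the four initial values. We have $x\mu_e=-x\mu_x\mu_e$ for $x\in U^\#$. For $x=e,a,c,d$, the product $\mu_x\mu_e$ is $1,g^{-1},h^{-1},hg^{-1}$ respectively. This gives the claim. $\dagger$

\underline{Claim 2}: $\Phi(m)+\Phi(Tm)=\Phi((1+T)m)$ for all $m\in M$.

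\underline{Proof of Claim 2}: Since $g$ and $h$ are additive, it suffices to check one $m$ in each coset of the squares. Take $m=1,\ 1/(1+T),\ T/(1+T),\ 1/T$. By Claim 1, the four equations are
\[e+a=c,\qquad -c\mu_e+d=e,\qquad d-c\mu_a=a,\qquad -a\mu_e+e=-d\mu_e.\]
The second and third are Lemma \ref{ident}.(2). The fourth holds because $d\mu_e=a\mu_e+e\mu_e$. $\dagger$

As a vector space, $R$ is the quotient of the group algebra $F[M]$ by the span of the relations in Claim 2. So $\Phi$ extends linearly to $R$. Finally, apply $\mu_e$ to both sides of (2). By Claim 1 the result is the negative of Claim 2 for the element $1/(Tm)$, so (2) holds.
\end{proof}

\begin{prop}\label{par}
If $H$ is periodic, then for all $e\in U^\#$ and $x,a\in U$,
\[q_e(x+a)+q_e(x-a)=2q_e(x)+2q_e(a).\]
\end{prop}
\begin{proof}
We show that $a\in W:=\Per(D_{a,e})$. Since $e\in W$, we may assume that $a\neq0,-e$. Take $\Phi$ from Lemma \ref{phi}, and let $k=T/(1+T)$. For $n\in\mathbb{Z}$ put
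\[a_n=\Phi(Tk^n),\qquad e_n=\Phi(k^n).\]
The elements $a_n$, $e_n$ and $a_n+e_n$ are nonzero. Lemma \ref{phi}.(2) gives $e_{n+1}=e_n\circ a_n$, and the identity $T-k=Tk$ gives $a_{n+1}=a_n-e_{n+1}$. By Lemma \ref{move}, $\Per(D_{a_n,e_n})=W$ for all $n\in\mathbb{Z}$. Hence $e_n\in W$ for all $n$.

Now $T^{-1}=k^{-1}-1$, so $\Phi(T^{-j})\in W$ for all $j\geq0$. Let $N$ be the order of $\mu_e\mu_a$. By Lemma \ref{phi}.(1), $a=\Phi(T)=\Phi(T^{1-2N})\in W$.

Thus $q_e(x+a)-2q_e(x)+q_e(x-a)$ does not depend on $x$. Its value at $x=0$ is $2q_e(a)$.
\end{proof}

Fix $e\in U^\#$. Let $h_a=\mu_e\mu_a$ for $a\in U^\#$, let $h_0=0$, and let $h_{a,b}=h_{a+b}-h_a-h_b\in\operatorname{End}(U)$. The following is the case $\lambda=-1$ of \cite[1.11]{gr}.

\begin{fact}\label{crit}
Assume that $U$ does not have characteristic $2$ and that $h_{e,-a}=-h_{e,a}$ for all $a\in U^\#$. Then $U$ is a Jordan division algebra with identity $e$ and quadratic operators $h_a$.
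\end{fact}

\begin{theorem}\label{jordan}
A special Moufang set with abelian root groups of characteristic other than $2$ and with periodic Hua group is the projective line over an algebraic extension of a finite field. That is, $(U,+)$ is the additive group of such a field, and $x\mu_a=-a^2/x$.
\end{theorem}
\begin{proof}
By Lemma \ref{easy}.(1), the characteristic is an odd prime $p$. For $y\in U^\#$ we have $yh_x=-q_{y\mu_e}(x)$. So Proposition \ref{par} gives $h_{e+a}+h_{e-a}=2h_e+2h_a$, which says that $h_{e,-a}=-h_{e,a}$. By Fact \ref{crit}, $U$ is a Jordan division algebra $J$. If $a\neq 0$ and $h_a^N=1$, then $a^{2N}=eh_a^N=e$. So every nonzero element of $J$ is a root of unity.

By the classification of Jordan division algebras \cite[15.7]{mz}, one of the following holds.
\begin{itemize}
\item $J=D^+$ for a division ring $D$. Then $D^\times$ is periodic, so $D$ is commutative by Jacobson's theorem \cite{jacobson}.
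\item $J$ consists of the symmetric elements of a division ring $D$ with involution. Then every symmetric element $s$ satisfies $s^{n(s)}=s$ for some $n(s)>1$. By the theorem of Herstein and Montgomery \cite{hm}, $D$ is commutative.
\item $J$ is the Jordan algebra of a quadratic form, or an Albert algebra, over its centre. The centre is algebraic over $\F_p$ and the norm form of $J$ is anisotropic. By the Chevalley--Warning theorem, the Albert case is impossible, and in the other case $J$ has dimension at most $2$.
\end{itemize}
In every case $J$ is a field, algebraic over $\F_p$, and $xh_a=a^2x$. Finally, $x\mu_e=-xh_x^{-1}=-x^{-1}$, so $x\mu_a=x\mu_eh_a=-a^2/x$.
\end{proof}

\subsection{Abelian homology groups}
We return to the plane and the notation of Section 3.

\begin{lemma}\label{noscalar}
Assume that $U$ is a vector space over a field $F$ of characteristic other than $2$, and that \eqref{scalar} holds for all $s\in F^\times$. Then $F=\F_3$.
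\end{lemma}
\begin{proof}
Suppose that $s\in F\setminus\{0,1,-1\}$. We distinguish two cases.

\fbox{$Z=\{1,\kappa\}$} The distinct elements $\lambda_c$ and $\lambda_{-c}$ act in the same way on $U^\#$, so $\lambda_cZ=\{\lambda_c,\lambda_{-c}\}$. Fix $e\in U^\#$ and let $g=\lambda_e^{-1}\lambda_{se}$. By \eqref{scalar}, $g$ acts on $U^\#$ as multiplication by $s^2$, and $\lambda_cg$ acts as $\lambda_{sc}$ does. Hence $\lambda_cZg=\lambda_{sc}Z$. So right multiplication by $g$ permutes the set $\{\lambda_c:c\in U^\#\}$.

By Lemma \ref{loop}.(1), $g$ preserves $P\setminus\omega Z$ for every $\omega\in P$. So it preserves every orbit of $Z$. Then $\omega\lambda_{se}=\omega\lambda_eg\in\{\omega\lambda_e,\omega\lambda_{-e}\}$, which contradicts $s\neq\pm1$.

\fbox{$|Z|\geq3$} Fix $\omega\in P$ and $\varepsilon\in Z\setminus\{1,\kappa\}$. There is $b\in U^\#$ with $\omega\varepsilon=\omega\lambda_b$. The element $\lambda_b\varepsilon^{-1}$ lies in $\Gamma_\omega$ and maps $sb$ to $s^{-1}b\neq sb$. So $\omega\lambda_{sb}\notin\omega Z$ by Lemma \ref{stab}.(2).

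Every point of $\omega\lambda_{sb}Z$ therefore has the form $\omega\lambda_{sc}$ with $c\in U^\#$. By Lemma \ref{stab}.(3), $b\mu_{sc}=b\mu_{sb}$. By \eqref{scalar} this gives $b\mu_c=-b$, and so $c=\pm b$ by Lemma \ref{easy}.(2). Thus the orbit $\omega\lambda_{sb}Z$ has at most two points. This contradicts the semiregularity of $Z$.
\end{proof}

In characteristic $2$ the prime field provides no such $s$, and we argue differently.

\begin{lemma}\label{two}
$U$ does not have exponent $2$.
\end{lemma}
\begin{proof}
Suppose that it does. Then $\lambda_a^2=\kappa$ for all $a\in U^\#$. By Lemma \ref{easy}.(2), $a$ is the only fixed point of $\mu_a$ in $U^\#$. Fix $\omega\in P$.

\fbox{$Z=\{1,\kappa\}$} Let $a\in U^\#$. Then $\omega\lambda_a\kappa=\omega\lambda_{a'}$ for some $a'\in U^\#\setminus\{a\}$. Using $\lambda_a^2=\lambda_{a'}^2=\kappa$ and $\kappa^2=1$, we see that $\lambda_a\lambda_{a'}$ fixes both $\omega$ and $\omega\lambda_a$. By Lemma \ref{stab}.(1) it fixes $a$. So $a\mu_{a'}=a$, a contradiction.

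\fbox{$|Z|\geq3$} Choose $\varepsilon\in Z$ and $b\in U^\#$ with $\omega\varepsilon=\omega\lambda_b$, and let $g=\lambda_b\varepsilon^{-1}\in\Gamma_\omega$. By Lemma \ref{stab}.(1), the fixed points of $g$ are $\omega,\omega\kappa,\omega\lambda_b$. They include $\omega Z$, so they form this orbit and $|Z|=3$.

For $c\in U^\#$, the conjugate $g^{\lambda_c}=\lambda_{b\mu_c}\varepsilon^{-1}$ has fixed point set $\omega\lambda_cZ$. Together with Lemma \ref{stab}.(3), this shows that
\[b\mu_c=b\mu_{c'}\iff\omega\lambda_cZ=\omega\lambda_{c'}Z.\]
So every nonempty fibre of the map $c\mapsto b\mu_c$ on $U\setminus\{0,b\}$ has three elements. There is such a fibre, since $|U|\geq4$.

\underline{Claim}: Every such fibre $A=\{a,a',a''\}$ has sum $0$.

\underline{Proof of Claim}: The $\lambda_c$ with $c\in A$ are exactly those that interchange $\omega Z$ and $\omega\lambda_aZ$. So they are closed under conjugation by one another. Since $\mu_{a'}$ fixes only $a'$, we get $a\mu_{a'}=a''$. Likewise $a'\mu_a=a''$.

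Let $c=a+a'$. By Lemma \ref{ident}.(3), $a\mu_c=a''+a$ and $a'\mu_c=a''+a'$. Hence $(a\circ a')\mu_c=c$, and so $a\circ a'=c$. Then $c\mu_{a'}=a\mu_{a'}+a'\mu_{a'}=a''+a'$. Finally, Lemma \ref{ident}.(2) gives $c=a\circ a'=c\mu_{a'}+a'=a''$. $\dagger$

By Lemma \ref{ident}.(3), $b\mu_{b+c}=b\mu_c+b$ for $c\neq0,b$. So if $A$ is a fibre, then so is $A+b$. The sums of these two fibres differ by $3b=b\neq0$, which contradicts the Claim.
\end{proof}

\begin{theorem}\label{abelian}
If $U$ is abelian, then $U$ is an elementary abelian $3$-group and $H$ is not periodic.
\end{theorem}
\begin{proof}
By Fact \ref{facts}.(2) and Lemmas \ref{two} and \ref{noscalar}, the prime field of $U$ is $\F_3$. Suppose that $H$ is periodic. By Theorem \ref{jordan}, $U$ is a field $F$ with $x\mu_a=-a^2/x$. Then \eqref{scalar} holds for all $s\in F^\times$, so $|U|=3$ by Lemma \ref{noscalar}. This contradicts $|U|\geq4$.
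\end{proof}

\section{Homologies of finite order}

We keep the notation of Section 3. By Lemma \ref{two} and Fact \ref{facts}.(3), $U$ has no involutions. By Fact \ref{facts}.(1), every element of $U^\#$ of finite order has odd prime order, and the map $x\mapsto2x$ is injective on $U$.

We need Steinberg's presentation \cite[\S 6, Theorem 9]{steinberg}.

\begin{fact}\label{st}
The group $\mathrm{SL}_2(\F_p)$ is presented by the elementary matrices $x_\pm(t)$, $t\in\F_p$, with the relations
\[x_\pm(t)x_\pm(u)=x_\pm(t+u),\qquad w_\pm(t)x_\pm(u)w_\pm(t)^{-1}=x_\mp(-t^{-2}u).\]
In the second relation $t\neq0$ and $w_\pm(t)=x_\pm(t)x_\mp(-t^{-1})x_\pm(t)$.
\end{fact}

\begin{lemma}\label{four}
If $a\in U^\#$ has finite order, then $\mu_a^4=1$ in $G$.
\end{lemma}
\begin{proof}
Let $p$ be the order of $a$. By Lemma \ref{ident}.(1) and Fact \ref{facts}.(1),
\[(ua)\mu_{ta}=-(t^2/u)a\qquad(t,u\in\F_p^\times).\]
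Conjugating $\alpha_{ua}=\alpha_a^u$ by $\mu_a$ then gives $\gamma_{ta}=\gamma_a^{1/t}$.

Put $x_+(t)=\alpha_a^t$ and $x_-(t)=\gamma_a^t$. By Lemma \ref{ident}.(1), $w_+(t)=\mu_{ta}$ and $w_-(t)=\mu_{-a/t}$. For $u\neq0$ we obtain
\[w_+(t)x_+(u)w_+(t)^{-1}=\gamma_{(ua)\mu_{-ta}}=\gamma_{-(t^2/u)a}=x_-(-t^{-2}u),\]
\[w_-(t)x_-(u)w_-(t)^{-1}=\alpha_{(a/u)\mu_{a/t}}=\alpha_{-(u/t^2)a}=x_+(-t^{-2}u).\]
By Fact \ref{st}, $\mu_a$ is the image of the matrix $w_+(1)$ under a homomorphism $\mathrm{SL}_2(\F_p)\to G$. That matrix has order $4$.
\end{proof}

The next step is where the plane gives more than the Moufang set does. It is Baer's argument for involutory collineations \cite{baer}.

\begin{lemma}\label{baer}
If $a\in U^\#$ has finite order, then $\mu_a^2=1$ on $X$.
\end{lemma}
\begin{proof}
Let $z=\mu_a^2$, so that $z^2=1$ by Lemma \ref{four}. If $z$ fixed some $\omega\in P_\infty$, then $\omega\mu_a=\omega\mu_{-a}$. Since $a\neq-a$, this would contradict parts (1) and (2) of Lemma \ref{persp}. So $z$ has no fixed point in $P_\infty$.

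Suppose that $z$ moves some $x\in X$, and take $\omega\in P_x$. Then $\omega z\in P_{xz}$. So the line joining $\omega$ and $\omega z$ does not contain $O$, and it is invariant under the involution $z$. The line $\theta(\infty)$ is also invariant. These two lines meet in a point of $P_\infty$ fixed by $z$, a contradiction.
\end{proof}

De Medts, Segev and Tent \cite{dst} proved that a special Moufang set in which all the $\mu_a$ are involutions has abelian root groups. We need a local form of their theorem.

\begin{prop}\label{periodic}
Every periodic subgroup $V$ of $U$ is abelian.
\end{prop}
\begin{proof}
Suppose that $a,b\in V$ do not commute. Then $b$, $a+b$, $b+a$ and $a+b+a$ are nonzero elements of $V$. By Lemma \ref{baer}, $\mu_c=\mu_c^{-1}$ on $X$ for each of these elements $c$.

Let $m=a\mu_b$, $u=2(b+a)$ and $v=2(a+b)$. We compute $a\mu_{a+b+a}$ in two ways, using both formulas of Lemma \ref{ident}.(3):
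\begin{align*}
a\mu_{a+(b+a)}&=-(b+a)-a+(-b+m-a-b)-(b+a)=-u+m-u,\\
a\mu_{(a+b)+a}&=-(a+b)+(-b-a+m-b)-a-(a+b)=-v+m-v.
\end{align*}
Adding $m$ on the right gives $2(-u+m)=2(-v+m)$. Since doubling is injective, $u=v$. For the same reason $b+a=a+b$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $G$ be the group generated by the $(x,\theta(x))$-homologies of a plane of class I.6, and let $U$ be the group of these homologies for one $x\in X$.
\begin{enumerate}
\item The stabilizer in $G$ of two points of $X$ contains an element that has infinite order on $X$. In particular, $G$ is not periodic.
\item Either $U$ is an infinite elementary abelian $3$-group, or $U$ is perfect and not periodic. In both cases every periodic subgroup of $U$ is abelian.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $G$ is doubly transitive on $X$, so for (1) it suffices to show that $H$ is not periodic. The last sentence of (2) is Proposition \ref{periodic}.

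If $U$ is abelian, then by Theorem \ref{abelian} it is an elementary abelian $3$-group and $H$ is not periodic. Since $H$ acts faithfully on $U$, the group $U$ is infinite.

If $U$ is not abelian, then its commutator subgroup is nontrivial and $H$-invariant. So $U$ is perfect by Fact \ref{facts}.(4). It is not periodic by Proposition \ref{periodic}, and hence $H$ is not periodic by Lemma \ref{easy}.(1).
\end{proof}

\begin{cor}
No plane of class I.6 has a periodic collineation group. If the homology groups of such a plane are periodic or soluble, then they are infinite elementary abelian $3$-groups.
\end{cor}

Theorem \ref{main} leaves two cases open.

\begin{question}
Is there a plane of class I.6 whose homology groups are infinite elementary abelian $3$-groups?
\end{question}

\begin{question}
Is there a plane of class I.6 whose homology groups are non-abelian?
\end{question}

By Lemma \ref{persp}.(4), a positive answer to the second question would refute the conjecture that special Moufang sets have abelian root groups. Negative answers to both would show that class I.6 is empty.

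\end{document}
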